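\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\K{\mathsf{K}}
\def\bA{\mathbf{A}}
\def\bC{\mathbf{C}}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}
\def\bY{\mathbf{Y}}
\def\lp{{}^{\bot_1}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
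\DeclareMathOperator{\Mod}{Mod}
\renewcommand{\mod}{\operatorname{mod}}

\title{Weak cotorsion pairs beyond torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the bijection between support $\tau$-tilting modules and left weak cotorsion-torsion triples from torsion classes to classes closed under extensions and $n$-factors, for every $n$ and over every ring. For classes closed under cokernels, the modules which occur are tilting modules over their double centralizers. For finite dimensional modules, we show that a covariant finiteness hypothesis is needed exactly when $n\geq 3$.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Buan and Zhou \cite{BZ} characterized the support $\tau$-tilting modules of \cite{AIR} by means of left weak cotorsion pairs whose right class is a torsion class. We show that their bijection is the first member of a family, indexed by $1\leq n\leq\infty$, which exists over any ring. For finite $n$, the $n$-th member contains the correspondence between $n$-tilting modules and cotorsion pairs \cite{AR,AC,Ba}, just as theirs contains the one for classical tilting modules \cite{BBOS}.

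The proofs in \cite{BZ} go through two-term complexes of projectives. We use instead complexes whose terms lie in both classes of the pair. We build approximations by attaching such complexes to each other until the negative cohomology has disappeared.

We first fix some notation. Let $\A$ be an abelian category. Subcategories are full and closed under isomorphisms and finite direct sums, and $\lp\X=\{M\mid\Ext^1(M,\X)=0\}$. We write $\Mod A$ for the left modules over a ring $A$, and $\mod A$ for the finite dimensional left modules over a finite dimensional $k$-algebra $A$. In either category, $\Add T$ consists of the summands of direct sums of copies of $T$. In $\mod A$ only finite sums are allowed, so there $\Add T=\add T$. Modules $T$ and $T'$ are \emph{equivalent} if $\Add T=\Add T'$.

\begin{definition}[\cite{BZ}]\label{def:lw}
A pair $(\C,\T)$ of subcategories of $\A$ closed under summands is a left weak cotorsion pair, or lw-cotorsion pair, if $\Ext^1(\C,\T)=0$ and each object $M$ admits exact sequences
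$$0\to Y_M\to X_M\to M\to 0\quad\text{and}\quad M\xrightarrow{g^M}Y^M\to X^M\to 0,$$
where $X_M,X^M\in\C$, $Y_M,Y^M\in\T$ and $g^M$ is a left $\T$-approximation. Its core is $\C\cap\T$. It is a complete cotorsion pair if all $g^M$ are monomorphisms.
\end{definition}

Since a torsion class determines its torsion-free class, their theorem can be stated as follows.

\begin{theorem}[{\cite[Theorem 4.6]{BZ}}]\label{thm:BZ}
Sending $T$ to $(\lp\Gen T,\Gen T)$ gives a bijection from basic support $\tau$-tilting modules to the lw-cotorsion pairs $(\C,\T)$ in $\mod A$ for which $\T$ is a torsion class.
\end{theorem}

This has been extended to abelian, exact and extriangulated categories with enough projectives \cite{AST,PZZ,ZW}. In these extensions $\T$ remains closed under factors, and this is the hypothesis we relax. It cannot simply be deleted: over a self-injective algebra, the pairs $(\add A,\mod A)$ and $(\mod A,\add A)$ have the same core.

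Let $\Gen_n\X$ consist of the \emph{$n$-factors} of $\X$, that is, the objects $M$ with an exact sequence
$$X_n\to\cdots\to X_1\to M\to 0,\qquad X_i\in\X.$$
For $n=\infty$ the sequence is infinite. We put $\Gen_nT=\Gen_n(\Add T)$.

\begin{definition}
Let $1\leq n\leq\infty$. An lw-cotorsion pair $(\C,\T)$ has level $n$ if $\T$ is closed under extensions and $\Gen_n\T\subseteq\T$. A subcategory $\W$ closed under summands is quasi-tilting of level $n$ if
$$\Gen_n\W=\Gen_\infty\W\quad\text{and}\quad\Ext^1(\W,\Gen_n\W)=0.$$
A module $T$ is quasi-tilting of level $n$ if $\Add T$ is.
\end{definition}

Thus level $1$ means closure under extensions and factors, and level $2$ means closure under extensions and cokernels. For finite $n$, the equality $\Gen_n\W=\Gen_\infty\W$ is equivalent to $\Gen_n\W=\Gen_{n+1}\W$. Conditions of this kind go back to the $*^n$-modules of \cite{WHTH}. The $n$-quasi-tilting modules of \cite{CW} are more special, since there $\Ext^i$ must vanish for all $1\leq i\leq n$.

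Our first main theorem has no restriction on the ring or on $n$.

\begin{theorem}\label{thm:big}
Let $A$ be a ring and $1\leq n\leq\infty$. The map $T\mapsto(\lp\Gen_nT,\Gen_nT)$ is a bijection between
\begin{enumerate}
\item equivalence classes of quasi-tilting modules $T$ of level $n$ in $\Mod A$ such that $\Gen_nT$ is closed under products, and
\item lw-cotorsion pairs $(\C,\T)$ of level $n$ in $\Mod A$ such that $\T$ is closed under direct sums.
\end{enumerate}
The inverse is given by $\Add T=\C\cap\T$.
\end{theorem}

For $n=1$ the modules in (1) are the finendo quasitilting modules, and the statement is in essence due to \cite{AMV,AST}; see also \cite{PSV}. For finite dimensional modules one would like the same bijection with no side condition at all. We determine when this holds.

\begin{theorem}\label{thm:small}
Let $A$ be a finite dimensional algebra and $1\leq n<\infty$.
\begin{enumerate}
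\item[(a)] The map $T\mapsto(\lp\Gen_nT,\Gen_nT)$ is a bijection between the basic quasi-tilting modules $T$ of level $n$ with $\Gen_nT$ covariantly finite and all lw-cotorsion pairs of level $n$ in $\mod A$. The inverse is given by $\add T=\C\cap\T$.
\item[(b)] If $n\leq2$, then $\Gen_nT$ is covariantly finite for every quasi-tilting module $T$ of level $n$.
\item[(c)] There is an algebra of dimension $7$ over which the conclusion of (b) fails for every $n\geq3$.
\end{enumerate}
\end{theorem}

The case $n=1$ is Theorem~\ref{thm:BZ}. Part (a) says in particular that the core has only finitely many indecomposable objects. We do not decide whether this holds for $n=\infty$.

We next single out the pairs which come from tilting theory. Call $(\C,\T)$ \emph{regular} if the cokernel of each map in $\T$ embeds in an object of $\T$. All pairs of level $1$ or $2$ are regular, and so are all complete cotorsion pairs.

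A \emph{$\W$-coresolution} of an object $X$ is a complex
$$0\to X\to W^0\to W^1\to\cdots,\qquad W^i\in\W,$$
which becomes exact under $\Hom(-,W)$ for all $W\in\W$. It need not be exact itself. We call it \emph{$n$-special} if $W^i=0$ for $i>n$ and it is exact at $W^1,\dots,W^n$. For $n=1$ we also require exactness at $W^0$.

\begin{definition}\label{def:tilt}
Let $1\leq n<\infty$. A subcategory $\W$ closed under summands is lw-tilting of level $n$ if
\begin{enumerate}
\item $\Ext^1(\W,\Gen_n\W)=0$;
\item each object of $\A$ is a factor of an object of $\lp\Gen_n\W$ which has an $n$-special $\W$-coresolution.
\end{enumerate}
A module $T$ is lw-tilting of level $n$ if $\Add T$ is.
\end{definition}

If $\A$ has enough projectives, (2) may be replaced by the condition that all projectives have $n$-special $\W$-coresolutions (Remark~\ref{rem:proj}).

\begin{theorem}\label{thm:abelian}
Let $\A$ be any abelian category and $1\leq n<\infty$. The map $\W\mapsto(\lp\Gen_n\W,\Gen_n\W)$ is a bijection between lw-tilting subcategories of level $n$ and regular lw-cotorsion pairs of level $n$, with inverse $(\C,\T)\mapsto\C\cap\T$.
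\end{theorem}

For modules we have the following description, where $T^{\bot_\infty}$ denotes the $\Lambda$-modules $Y$ with $\Ext^i_\Lambda(T,Y)=0$ for all $i>0$.

\begin{theorem}\label{thm:structure}
Let $2\leq n<\infty$. A module $T$ in $\Mod A$ (resp.\ $\mod A$) is lw-tilting of level $n$ if and only if it is the restriction of an $n$-tilting $\Lambda$-module along a homomorphism $\varphi\colon A\to\Lambda$ of rings (resp.\ finite dimensional algebras) such that
\begin{equation}\label{eq:tor}
\Lambda\otimes_AT\to T\text{ is bijective}\quad\text{and}\quad\Tor_1^A(\Lambda,T)=0.
\end{equation}
The same holds for $n=1$, with $\varphi$ surjective. Moreover:
\begin{enumerate}
\item[(a)] $\varphi$ is determined by $T$ up to isomorphism, and in $\mod A$ we have $\Lambda\cong\End_{\End_A(T)}(T)$;
\item[(b)] restriction is an equivalence of exact categories $T^{\bot_\infty}\to\Gen_nT$;
\item[(c)] $\varphi$ is bijective if and only if $(\lp\Gen_nT,\Gen_nT)$ is a complete cotorsion pair.
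\end{enumerate}
\end{theorem}

For $\Lambda=A/I$, condition \eqref{eq:tor} reads $I\otimes_AT=0$, which is the condition used in \cite{CLZZ} to describe $\tau$-tilting modules. In general $\varphi$ need not even be a ring epimorphism (Example~\ref{ex:nonepi}).

At level $2$ we also obtain a third class, which extends \cite[Corollary 4.7]{BZ}. For $\T$ contravariantly finite in $\mod A$, let $\F\subseteq D^b(\mod A)$ consist of the cones of minimal right $\T$-approximations. If $\T$ is a torsion class, then $\F$ is its torsion-free class.

\begin{corollary}\label{cor:two}
Let $\T\subseteq\mod A$ be covariantly finite and closed under cokernels and extensions, and let $\C=\lp\T$. Then $\T$ is functorially finite, it is the restriction of $T^{\bot_\infty}$ for a $2$-tilting module $T$ over a finite dimensional algebra, and
$$\C/(\C\cap\T)\simeq\F.$$
\end{corollary}

The closest earlier results at level $2$ are those of Enomoto and Sakai \cite{ES} and of Uchida \cite{U}. The former classify the functorially finite torsion classes of functorially finite wide subcategories, all of which are closed under images. The latter characterizes the $2$-fold torsion classes induced by $\tau$-rigid modules.

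In Section 1 we study lw-cotorsion pairs whose right class is closed under extensions. In Section 2 we construct such pairs from their cores. Theorem~\ref{thm:structure} is proved in Section 3, and the remaining results in Section 4.

\section{Weak cotorsion in abelian categories}

The arguments in this section adapt the lemmas of Wakamatsu and Salce (see \cite{AR,S}) to approximations which need not be monomorphisms. Throughout, $\T$ is a subcategory of $\A$ closed under extensions and summands.

\begin{lemma}\label{lem:lift}
Let $M\xrightarrow{g}Y\xrightarrow{q}X\to0$ be exact, with $g$ a left $\T$-approximation and $X\in\lp\T$. Let $p\colon E\to Y$ be an epimorphism with kernel in $\T$, and suppose that $g=pu$. Then $p$ has a section $s$ with $sg=u$. In particular, $M\in\lp\T$ implies $Y\in\lp\T$.
\end{lemma}

\begin{proof}
Since $E\in\T$, we have $u=s'g$ for some $s'$. Then $(1-ps')g=0$, so $1-ps'=vq$ for some $v\colon X\to Y$. Since $X\in\lp\T$, we can write $v=pv'$. Now take $s=s'+v'q$. If $M\in\lp\T$, then $u$ exists for every $p$, so every such $p$ splits.
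\end{proof}

\begin{lemma}\label{lem:wak}
Let $g\colon M\to Y$ be a left $\T$-approximation with cokernel $X$. Assume that either
\begin{enumerate}
\item[(i)] $g$ is left minimal, or
\item[(ii)] every $h\in\End(Y)$ with $hg=0$ factors through an object of $\lp\T$.
\end{enumerate}
Then $\Ext^1(g,Y')$ is injective for all $Y'\in\T$, and $X\in\lp\T$.
\end{lemma}

\begin{proof}
Let $0\to Y'\to E\xrightarrow{p}Y\to0$ lie in the kernel of $\Ext^1(g,Y')$, so that $g$ factors through $p$. As above, $(1-ps')g=0$ for some $s'$. In case (i), $ps'$ is invertible. In case (ii), $1-ps'$ factors through $p$. In both cases $p$ splits.

The map $\Hom(Y,Y')\to\Hom(\operatorname{Im}g,Y')$ is surjective, so $\Ext^1(X,Y')\to\Ext^1(Y,Y')$ is injective. Its composition with the injective map $\Ext^1(g,Y')$ is zero. Hence $\Ext^1(X,Y')=0$.
\end{proof}

\begin{proposition}\label{prop:salce}
Assume that each object is a factor of an object of $\lp\T$ and has a left $\T$-approximation with cokernel in $\lp\T$. Then $(\lp\T,\T)$ is an lw-cotorsion pair.
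\end{proposition}

\begin{proof}
Given $M$, choose an exact sequence $0\to K\to X_0\to M\to0$ with $X_0\in\lp\T$, and a left $\T$-approximation $g\colon K\to Y$ with cokernel in $\lp\T$. Pushout along $g$ gives an exact sequence $0\to Y\to X\to M\to0$. We must show that $X\in\lp\T$.

Let $p\colon E\to X$ be an epimorphism with kernel in $\T$. The map $X_0\to X$ lifts to $u\colon X_0\to E$, and $u|_K\colon K\to p^{-1}(Y)$ lifts $g$. By Lemma~\ref{lem:lift}, the map $p^{-1}(Y)\to Y$ has a section $s$ with $sg=u|_K$. So $s$ and $u$ induce a map from the pushout $X$ to $E$, and this is a section of $p$.
\end{proof}

In $\mod A$, approximations can be chosen minimal. So Lemma~\ref{lem:wak} and Proposition~\ref{prop:salce} give the following extension of \cite[Theorem 4.5]{BZ}.

\begin{corollary}\label{cor:cov}
If $\T\subseteq\mod A$ is covariantly finite and closed under extensions and summands, then $(\lp\T,\T)$ is an lw-cotorsion pair.
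\end{corollary}

We now pass from a pair to its core. Part (a) below is \cite[Lemma 4.1]{BZ}.

\begin{lemma}\label{lem:core}
Let $(\C,\T)$ be an lw-cotorsion pair of level $n\leq\infty$, with core $\W$.
\begin{enumerate}
\item[(a)] $\C=\lp\T$.
\item[(b)] $\W$ is quasi-tilting of level $n$, and $\T=\Gen_n\W$.
\item[(c)] Each $X\in\C$ has a $\W$-coresolution. If the pair is regular and $n<\infty$, it can be chosen $n$-special. If the pair is moreover a complete cotorsion pair, it can be chosen exact as well.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $0\to Y_M\to X_M\to M\to0$. If $M\in\lp\T$, this sequence splits, which gives (a). If $M\in\T$, then $X_M\in\W$. Iterating, we get $\T\subseteq\Gen_\infty\W\subseteq\Gen_n\W\subseteq\T$, which gives (b).

For (c), put $X^0=X$ and choose exact sequences
$$X^i\xrightarrow{g^i}W^i\to X^{i+1}\to0$$
with $g^i$ a left $\T$-approximation and $X^{i+1}\in\C$. By Lemma~\ref{lem:lift} we have $W^i\in\W$. Splicing these sequences gives a $\W$-coresolution of $X$.

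Suppose that the pair is regular and $n<\infty$. For $i\geq1$, the object $X^{i+1}$ is the cokernel of $W^{i-1}\to W^i$, so it embeds in an object of $\T$. Hence $g^{i+1}$ is a monomorphism, and the coresolution is exact at $W^i$. It follows that $X^n\in\Gen_n\W\cap\C=\W$. So we may take $g^n$ to be the identity and $W^i=0$ for $i>n$, and the result is $n$-special. For a complete cotorsion pair, all $g^i$ are monomorphisms.
\end{proof}

\section{Approximations and complexes over the core}

In this section we go in the opposite direction. Boldface letters denote cochain complexes, objects are viewed as complexes in degree $0$, and $\Hom_\K$ denotes chain maps up to homotopy. We write a $\W$-coresolution as a chain map $\eta\colon X\to\bW$, where $\bW=(W^0\to W^1\to\cdots)$.

The first lemma uses a standard argument, cf.\ \cite[Proposition 5.1]{AR}.

\begin{lemma}\label{lem:closed}
Let $\W$ be quasi-tilting of level $n$ and $\T=\Gen_n\W$. Then $\T$ is closed under extensions and summands, $\Gen_n\T\subseteq\T$, and $\lp\T\cap\T=\W$.
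\end{lemma}

\begin{proof}
Since $\T=\Gen_\infty\W$, each $Y\in\T$ has an exact sequence
\begin{equation}\label{eq:syz}
0\to Y'\to W\to Y\to0,\qquad W\in\W,\ Y'\in\T.
\end{equation}
It splits if $Y\in\lp\T$, so $\lp\T\cap\T=\W$.

Let $E$ be an extension of two objects of $\T$. As $\Ext^1(\W,\T)=0$, the horseshoe construction gives an epimorphism $W\to E$ with $W\in\W$, whose kernel is again such an extension. Hence $E\in\Gen_\infty\W=\T$.

Let $Y=Y_1\oplus Y_2$ in \eqref{eq:syz}, and let $K$ be the kernel of $W\to Y_1$. There is an exact sequence $0\to Y'\to K\oplus Y_1\to Y\to0$, so $K$ is again a summand of an object of $\T$. Iterating, we get $Y_1\in\T$.

Finally, let $Y_m\to\cdots\to Y_2\to Y_1\to M\to0$ be exact, with $Y_i\in\T$ and $2\leq m\leq\infty$. Choose $W\to Y_1$ as in \eqref{eq:syz}. Replacing $Y_1$ by $W$ and $Y_2$ by $Y_2\times_{Y_1}W\in\T$ keeps the sequence exact. So the kernel of $W\to M$ lies in $\Gen_{m-1}\T$. Since $\Gen_1\T=\Gen_1\W$, iteration gives $\Gen_m\T=\Gen_m\W$ for all $m$.
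\end{proof}

\begin{lemma}\label{lem:comp}
Let $\eta\colon X\to\bW$ be a $\W$-coresolution.
\begin{enumerate}
\item[(a)] The map $\Hom_\K(\bW,\bY)\to\Hom_\K(X,\bY)$ is bijective for every complex $\bY$ with terms in $\W$.
\item[(b)] If $\W$ is quasi-tilting of level $n$, $\T=\Gen_n\W$ and $X\in\lp\T$, then the same holds for complexes with terms in $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $\bC$ of $\eta$ lies in degrees $\geq-1$. If $\Hom(\bC,Y)$ is acyclic for each term $Y$ of $\bY$, then every chain map $\bC\to\bY[j]$ is null-homotopic: the homotopy is constructed degree by degree, starting from the left. This proves (a).

In (b), the terms of $\bC$ lie in $\lp\T$. So \eqref{eq:syz} gives $H^j\Hom(\bC,Y)\cong H^{j+1}\Hom(\bC,Y')$. These groups vanish for $j>1$. By descending induction, they vanish for all $j$ and all $Y\in\T$.
\end{proof}

We will use (a) in the following way. Let $\bY$ have terms in $\W$, and let $X$ map onto the cycles $Z^{-i}\bY$. This map is a chain map $X[i]\to\bY$. It extends, up to homotopy, to a chain map $\bW[i]\to\bY$, which induces an epimorphism on $H^{-i}$. Note also that if $\eta$ is $n$-special, then $\bW$ lies in degrees $0,\dots,n$ and has cohomology only in degree $0$.

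\begin{lemma}\label{lem:quasi}
An lw-tilting subcategory $\W$ of level $n$ is quasi-tilting of level $n$.
\end{lemma}

\begin{proof}
Let $M\in\Gen_n\W$. We must show that $M\in\Gen_{n+1}\W$.

Suppose first that $n\geq2$. Then $M=H^0\bY$, where $\bY$ has terms in $\W$, lies in degrees $1-n,\dots,0$, and has cohomology only in degrees $1-n$ and $0$. By Definition~\ref{def:tilt}(2), there are an $n$-special coresolution $X\to\bW$ and a map $\bW[n-1]\to\bY$ which is an epimorphism on $H^{1-n}$. Its cone lies in degrees $-n,\dots,0$. By the long exact sequence, the cone has $H^0=M$ and $H^i=0$ for $-n<i<0$, as required.

If $n=1$, write $M=W/K$ with $W\in\W$. Choose an epimorphism $X\to K$, where $X$ has a $1$-special coresolution $X\to\bW$, and extend $X\to W$ to $\bW\to W$. Since $X\to H^0\bW$ is an epimorphism, the image of $H^0\bW$ in $W$ is $K$. So the cone lies in degrees $-1,0$ and has $H^0=M$.
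\end{proof}

The next proposition is the main step. Its proof is a version of Quillen's small object argument.

\begin{proposition}\label{prop:main}
Assume that either
\begin{enumerate}
\item[(a)] $\W$ is lw-tilting of level $n<\infty$ in $\A$, or
\item[(b)] $\A=\Mod A$, $\W=\Add T$ is quasi-tilting of level $n\leq\infty$, and $A$ has a $\W$-coresolution.
\end{enumerate}
Let $\T=\Gen_n\W$. Then $(\lp\T,\T)$ is an lw-cotorsion pair of level $n$ with core $\W$. In case (a) it is regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quasi}, Lemmas~\ref{lem:closed} and \ref{lem:comp}(b) apply in both cases. In case (a), a \emph{cell} is an $n$-special coresolution $X\to\bW$ with $X\in\lp\T$. In case (b), it is a direct sum of copies of the coresolution of $A$. In both cases, each object is a factor of the source $X$ of some cell. For a cell $X\to\bW$ and $Y\in\T$, we have
\begin{equation}\label{eq:cell}
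\Hom_\K(\bW,Y[j])=0\quad\text{for }j\neq0.
\end{equation}
By Proposition~\ref{prop:salce}, it suffices to give each object $M$ a left $\T$-approximation with cokernel in $\lp\T$. We do this in three steps.

(1) Choose cells $X_0\to\bW_0$ and $X_1\to\bW_1$ and an exact sequence $X_1\to X_0\to M\to0$. By Lemma~\ref{lem:comp}, the first map extends to $\bW_1\to\bW_0$. The resulting square commutes strictly, because $\bW_0$ vanishes in degree $-1$. Let $\bU_0$ be the cone of $\bW_1\to\bW_0$, and let $\iota\colon(X_1\to X_0)\to\bU_0$ be the induced map of cones. By Lemma~\ref{lem:comp}(b) and the five lemma, the following holds for $r=0$ and all $Y\in\T$, with the isomorphism induced by $\iota$:
\begin{equation}\label{eq:U}
\Hom_\K(\bU_r,Y)\cong\Hom(M,Y),\qquad\Hom_\K(\bU_r,Y[-1])=0.
\end{equation}

(2) We remove the negative cohomology. In case (a), put $i_r=r$ for $r\geq1$. In case (b), let $(i_r)_{r\geq1}$ be a sequence of positive integers in which each occurs infinitely often. Given $\bU_{r-1}$, choose a cell with target $\bV_r$ and a map $\bV_r[i_r]\to\bU_{r-1}$ which is an epimorphism on $H^{-i_r}$. Let $\bU_r$ be its cone. Then $\bU_{r-1}\to\bU_r$ is a degreewise split monomorphism which is zero on $H^{-i_r}$. Since $i_r\geq1$, it follows from \eqref{eq:cell} that \eqref{eq:U} holds for all $r$.

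We claim that $\bU=\bigcup_r\bU_r$ exists, has terms in $\W$, and is exact in negative degrees. In case (b), this holds because $\W$ is closed under direct sums and cohomology commutes with direct limits. In case (a), the complex $\bU_r/\bU_{r-1}=\bV_r[r+1]$ lies in degrees $\leq n-r-1$, so the union is stationary in each degree. Since $\bV_r$ has cohomology only in degree $0$, we also have
\begin{equation}\label{eq:H}
H^{-r}\bU_r=0,\qquad H^i\bU_r\cong H^i\bU_{r-1}\quad\text{for }i>-r.
\end{equation}
This proves the claim.

The complex $\Hom(\bU,Y)$ is the limit of the tower of surjections formed by the complexes $\Hom(\bU_r,Y)$. By \eqref{eq:U} and the Milnor exact sequence, $\iota$ induces an isomorphism $\Hom_\K(\bU,Y)\cong\Hom(M,Y)$ for all $Y\in\T$.

(3) Let $Y^M$ be the cokernel of $U^{-1}\to U^0$. Then $Y^M\in\Gen_\infty\W=\T$, and $\iota$ induces a map $g\colon M\to Y^M$. Chain maps $\bU\to Y$ are the same as maps $Y^M\to Y$, and the null-homotopic ones are those which factor through $Y^M\to U^1$. Hence
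$$\Hom(U^1,Y)\to\Hom(Y^M,Y)\xrightarrow{\Hom(g,Y)}\Hom(M,Y)\to0$$
is exact for all $Y\in\T$. So $g$ is a left $\T$-approximation satisfying Lemma~\ref{lem:wak}(ii), and its cokernel lies in $\lp\T$.

It remains to prove regularity in case (a). Let $M$ be the cokernel of a map in $\T$. The proof of Lemma~\ref{lem:closed} shows that $\Gen_2\T=\Gen_2\W$. So in step (1) we may take $X_i=\bW_i\in\W$, and then $H^0\bU_0=M$. By \eqref{eq:H}, we get $M\cong H^0\bU\subseteq Y^M$.
\end{proof}

\begin{remark}\label{rem:proj}
Let $\W$ be lw-tilting of level $n$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:core}(c), every object of $\lp\Gen_n\W$ has an $n$-special $\W$-coresolution. This applies in particular to all projective objects.
\end{remark}

\section{Tilting over the double centralizer}

In this section we work in $\Mod A$ or in $\mod A$. In the second case, all algebras and modules are finite dimensional and all direct sums are finite.

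Recall that a $\Lambda$-module $T$ is \emph{$n$-tilting} if it has projective dimension at most $n$, satisfies $\Add T\subseteq T^{\bot_\infty}$, and admits an exact sequence
\begin{equation}\label{eq:tilt}
0\to\Lambda\to W^0\to\cdots\to W^n\to0,\qquad W^i\in\Add T.
\end{equation}
It is well known \cite{AR,Ba} that then $T^{\bot_\infty}=\Gen_nT=\Gen_\infty T$ over $\Lambda$. Indeed, $\Gen_nT\subseteq T^{\bot_\infty}$ by dimension shifting. Conversely, by \eqref{eq:tilt} a right $\Add T$-approximation of a module in $T^{\bot_\infty}$ is surjective, and its kernel lies in $T^{\bot_\infty}$.

We also use that, for a homomorphism $A\to\Lambda$, an $A$-module $W$ and an injective $\Lambda$-module $I$,
\begin{equation}\label{eq:inj}
\Ext^i_A(W,I)\cong\Hom_\Lambda(\Tor_i^A(\Lambda,W),I).
\end{equation}

For an $A$-module $T$, let $\Lambda_T$ be the ring of natural endomorphisms of the forgetful functor $F$ from $\Add T$ to abelian groups. In $\mod A$ this is the double centralizer $\End_{\End_A(T)}(T)$. The action of $A$ gives a homomorphism $\varphi_T\colon A\to\Lambda_T$. Each module in $\Add T$ is a $\Lambda_T$-module, and all $A$-linear maps in $\Add T$ are $\Lambda_T$-linear. So $\Add T$ is the same category over both rings.

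\begin{lemma}\label{lem:H0}
Let $\eta\colon A\to\bA$ be an $\Add T$-coresolution. Then $\lambda\mapsto\lambda\eta(1)$ is an isomorphism of $\Lambda_T$-modules $\Lambda_T\to H^0\bA$, whose composition with $\varphi_T$ is $H^0\eta$.
\end{lemma}

\begin{proof}
Write $\bA=(W^0\to W^1\to\cdots)$. The sequence $\Hom(W^1,-)\to\Hom(W^0,-)\to F\to0$ of functors on $\Add T$ is exact. Take natural transformations into $F$ and apply Yoneda's lemma.
\end{proof}

\begin{proposition}\label{prop:tilt}
If $T$ is lw-tilting of level $n$, then $T$ is an $n$-tilting module over $\Lambda=\Lambda_T$, and \eqref{eq:tor} holds.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:proj}, there is an $n$-special coresolution $A\to\bA$. By Lemma~\ref{lem:H0}, it gives an exact sequence \eqref{eq:tilt}.

Consider the triangle functor $\Phi\colon K^b(\Add T)\to D(\Mod\Lambda)$, which sends $\bA$ to $\Lambda$. For a direct sum $\bA^{(J)}$ and any $\bY$, the map
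$$\Hom_\K(\bA^{(J)},\bY)\to\Hom_{D(\Mod\Lambda)}(\Lambda^{(J)},\bY)$$
is bijective, because Lemma~\ref{lem:comp}(a) identifies it with the identity of $(H^0\bY)^J$.

We show that $T$ can be built from such sums. Put $\bC_0=T$. For $0\leq r\leq n$, choose a triangle
$$\bA_r[r]\to\bC_r\to\bC_{r+1}\to\bA_r[r+1]$$
in $K^b(\Add T)$, where $\bA_r$ is a direct sum of copies of $\bA$ and the first map is surjective on $H^{-r}$. By induction, $\bC_r$ has cohomology only in degree $-r$. So $\bC=\bC_{n+1}$ is exact in degrees $\geq-n$, and we have exact sequences
$$C^{-n-1}\to\cdots\to C^{-2}\to Z^{-1}\bC\to0,\qquad0\to Z^{-1}\bC\to C^{-1}\to Z^0\bC\to0.$$
The first gives $Z^{-1}\bC\in\Gen_nT$, so $\Ext_A^1(T,Z^{-1}\bC)=0$. The second then gives $\Hom_\K(T,\bC)=0$. In particular, the composition $\bC_0\to\bC$ vanishes. By the octahedral axiom, $T$ is therefore a summand of an iterated extension of $\bA_0,\bA_1[1],\dots,\bA_n[n]$.

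Applying $\Phi$, we see that $T$ has projective dimension at most $n$ over $\Lambda$. It also follows that $\Phi$ is bijective on $\Hom_\K(T,\bY)$ for all $\bY$. Hence $\Ext^i_\Lambda(T,W)\cong\Hom_\K(T,W[i])=0$ for $i>0$ and $W\in\Add T$. So $T$ is $n$-tilting.

Let $I$ be an injective $\Lambda$-module. As $I\in T^{\bot_\infty}$, there is an exact sequence of $\Lambda$-modules $0\to Y\to W\to I\to0$ with $W\in\Add T$ and $Y,I\in\Gen_nT$. Thus $\Ext^1_A(T,I)=0=\Ext^1_A(T,Y)$. Every $A$-linear map $T\to I$ therefore lifts to $W$, and so is $\Lambda$-linear. As this holds for all $I$, \eqref{eq:inj} with $i=0,1$ gives \eqref{eq:tor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Necessity is Proposition~\ref{prop:tilt}. For $n=1$, the map $\varphi_T$ is surjective by Lemma~\ref{lem:H0}.

Conversely, let $T$ be an $n$-tilting $\Lambda$-module satisfying \eqref{eq:tor}. By right exactness, $\Lambda\otimes_AY\cong Y$ for all $Y\in T^{\bot_\infty}$. Hence $\Hom_A(Y,N)=\Hom_\Lambda(Y,N)$ for all such $Y$ and all $\Lambda$-modules $N$. So restriction identifies the categories $\Add T$ over the two rings, and also the categories $\Gen_nT$. This proves (b).

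Let $W\in\Add T$ and $Y\in T^{\bot_\infty}$, and embed $Y$ in an injective $\Lambda$-module $I$. By \eqref{eq:inj} we have $\Ext^1_A(W,I)=0$. So $\Ext^1_A(W,Y)$ is the cokernel of $\Hom(W,I)\to\Hom(W,I/Y)$, which is $\Ext^1_\Lambda(W,Y)=0$. Next, $\Hom_\Lambda(-,W)$ keeps \eqref{eq:tilt} exact, and $\Hom_\Lambda(\Lambda,W)=\Hom_A(A,W)$. So composing \eqref{eq:tilt} with $\varphi$ gives an $\Add T$-coresolution $A\to\bA$. It is $n$-special, where for $n=1$ we use that $\varphi$ is surjective. Taking direct sums of it, we see that $T$ is lw-tilting of level $n$.

The action of $\Lambda$ on $\Add T$ gives a homomorphism $\Lambda\to\Lambda_T$ under $A$. Its composition with the isomorphism $\Lambda_T\to H^0\bA$ is bijective by \eqref{eq:tilt}. This proves (a).

If $\varphi$ is bijective, then $\Gen_nT$ contains the injective $A$-modules, so all left $\Gen_nT$-approximations are injective. Conversely, for a complete cotorsion pair, $A$ has an exact coresolution by Lemma~\ref{lem:core}(c). Then $\varphi_T$ is bijective by Lemma~\ref{lem:H0}. This proves (c).
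\end{proof}

\section{Cores in module categories and main results}

We begin with the statement for abelian categories.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By Proposition~\ref{prop:main}(a), the map is well defined and $\W$ is the core of its image. Conversely, let $(\C,\T)$ be regular of level $n$, with core $\W$. Each object is a factor of an object of $\C$. So Lemma~\ref{lem:core} shows that $\W$ is lw-tilting of level $n$ and that $(\C,\T)=(\lp\Gen_n\W,\Gen_n\W)$.
\end{proof}

For modules we need two more facts, neither of which uses regularity. The first is that the core is generated by a single module.

\begin{proposition}\label{prop:finite}
Let $(\C,\T)$ be an lw-cotorsion pair of level $n$ with core $\W$, either in $\mod A$ with $n<\infty$, or in $\Mod A$ with $n\leq\infty$ and $\T$ closed under direct sums. Let $A\to W^0\to W^1\to\cdots$ be a $\W$-coresolution and $T=\bigoplus_{j\leq n}W^j$. Then $\W=\Add T$.
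\end{proposition}

\begin{proof}
Clearly $\Add T\subseteq\W$. Let $Q_0\in\W$. Choose a right $\Add T$-approximation $Q_1\to Q_0$, then a right $\Add T$-approximation $Q_2$ of its kernel, and so on. This gives a complex $\cdots\to Q_1\to Q_0\to0$ in $\W$ such that $\Hom(W^j,Q_\bullet)$ is acyclic for $j\leq n$.

Consider the first quadrant double complex $\Hom(W^j,Q_i)$. Taking homology first with respect to $i$, we see that its total complex has no homology in degrees $\leq n$. Taking homology first with respect to $j$, we see that the total complex is quasi-isomorphic to $\Hom(A,Q_\bullet)=Q_\bullet$. So $Q_\bullet$ is exact at $Q_i$ for all $i\leq n$.

Hence $Q_1\to Q_0$ is surjective, with kernel in $\Gen_nT\subseteq\T$. Since $Q_0\in\C$, it splits, and $Q_0\in\Add T$.
\end{proof}

\begin{lemma}\label{lem:cores}
Let $T$ be quasi-tilting of level $n$ in $\mod A$ or $\Mod A$, and let $\T=\Gen_nT$. In $\Mod A$, assume that $\T$ is closed under products. Then $A$ has an $\Add T$-coresolution. If $n\leq2$, then $T$ is lw-tilting of level $n$.
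\end{lemma}

\begin{proof}
Let $X\in\lp\T$. By \eqref{eq:syz}, each map from $X$ to an object of $\T$ factors through $\Add T$. We claim that $X$ has a left $\T$-approximation $X\to W$ with $W\in\Add T$.

In $\mod A$, take a left $\add T$-approximation. In $\Mod A$, let $T'=T^{(\kappa)}$ for an infinite cardinal $\kappa\geq|X|$. Each map from $X$ to a direct sum of copies of $T$ factors through $T'$. So the canonical map $X\to(T')^{\Hom(X,T')}$ is a left $\T$-approximation. It factors through some $W\in\Add T$, which proves the claim.

By Lemma~\ref{lem:wak}(ii), the cokernel of $X\to W$ lies again in $\lp\T$. Starting with $X^0=A$, we obtain exact sequences $X^i\to W^i\to X^{i+1}\to0$, which splice to a coresolution. If $n\leq2$, then $X^n\in\Gen_nT\cap\lp\T=\Add T$. Ending the coresolution with $X^n$ makes it $n$-special, and its direct sums give Definition~\ref{def:tilt}(2).
\end{proof}

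\begin{proof}[Proof of Theorem~\ref{thm:big}]
Let $T$ be as in (1). By Lemma~\ref{lem:cores} and Proposition~\ref{prop:main}(b), the pair $(\lp\Gen_nT,\Gen_nT)$ is an lw-cotorsion pair of level $n$ with core $\Add T$. Clearly $\Gen_nT$ is closed under direct sums. So the map is well defined and injective.

Let $(\C,\T)$ be as in (2). By Lemma~\ref{lem:core} and Proposition~\ref{prop:finite}, it equals $(\lp\Gen_nT,\Gen_nT)$ for a quasi-tilting module $T$ of level $n$. If $M$ is a product of modules in $\T$, then all its projections factor through $g^M$. So $g^M$ is a split monomorphism, and $M\in\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The map in (a) is well defined and injective by Lemma~\ref{lem:closed} and Corollary~\ref{cor:cov}. It is surjective by Lemma~\ref{lem:core} and Proposition~\ref{prop:finite}. Part (b) follows from Lemma~\ref{lem:cores} and Proposition~\ref{prop:main}(a). Part (c) is Example~\ref{ex:three} below.
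\end{proof}

\begin{remark}
By \cite[Theorem 2.7]{AIR}, the support $\tau$-tilting modules are the additive generators of the categories $\lp\T\cap\T$, where $\T$ is a functorially finite torsion class. By Corollary~\ref{cor:cov}, these categories are the cores of the pairs of level $1$. So Theorem~\ref{thm:small} with $n=1$ is indeed Theorem~\ref{thm:BZ}.
\end{remark}

For the next two examples, let $B$ be a finite dimensional algebra, $L$ a finite dimensional right $B$-module, and $A=\left(\begin{smallmatrix}B&0\\L&k\end{smallmatrix}\right)$. An $A$-module is a triple $(N,V,f)$, with $N$ a $B$-module and $f\colon L\otimes_BN\to V$ a linear map. The functor $G\colon N\mapsto(N,L\otimes_BN,1)$ is fully faithful and right exact, and $P=GB$ is projective. Complexes in $\add P$ are the images under $G$ of complexes of projective $B$-modules. Hence, for $2\leq n\leq\infty$,
\begin{equation}\label{eq:G}
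\Gen_nP=\{GN\mid\Tor^B_i(L,N)=0\text{ for }1\leq i\leq n-2\}.
\end{equation}

\begin{example}\label{ex:three}
Let $k$ be infinite, let $B$ be the exterior algebra on $x$ and $y$, and let $L=B/yB$. Then $\dim A=7$. For all $i\geq1$, the group $\Tor_i^B(L,N)$ is the homology of the operator $y$ on $N$. Let $\mathcal N$ consist of the modules $N$ for which this homology vanishes. By \eqref{eq:G}, we have $\Gen_nP=G\mathcal N$ for all $n\geq3$. So $P$ is quasi-tilting of every level $n\geq3$.

Suppose that $G\mathcal N$ is covariantly finite. Then the simple $B$-module $k$ has a left $\mathcal N$-approximation $k\to N$, say $1\mapsto v$. The rank of $y$ on $N$ is $\frac12\dim N$. So for some $\mu\neq0$ in $k$, the rank of $z=y-\mu x$ is at least $\frac12\dim N$. As $z^2=0$, the kernel of $z$ on $N$ is $zN$, and hence $v\in zN$.

The two-dimensional module $N'=B/Bz$ lies in $\mathcal N$ and is annihilated by $z$. So every map $N\to N'$ kills $v$, and the socle inclusion $k\to N'$ does not factor through $k\to N$. This is a contradiction.
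\end{example}

\begin{example}\label{ex:nonepi}
Let $B=k[x]/(x^2)$ and $L=k$. Then $\T=\Gen_2P$ consists of the triples with $f$ bijective, so it is closed under cokernels and extensions. We have $\T=\add T$ for $T=GB\oplus Gk$. The only non-split extension between indecomposable $B$-modules is $0\to k\to B\to k\to0$, and $G$ does not keep it exact. So $\Ext^1_A(T,T)=0$. By Corollary~\ref{cor:cov} and Theorem~\ref{thm:abelian}, $T$ is lw-tilting of level $2$.

The image of $Gx\colon GB\to GB$ is $S=(k,0,0)$. So $\T$ is not closed under images, and is not covered by \cite{ES}. The simple projective module $(0,k,0)$ has the coresolution $GB\xrightarrow{Gx}GB\to Gk$. By Lemma~\ref{lem:H0}, we get $\Lambda_T\cong A\oplus S$ as left $A$-modules, with $\varphi_T$ the inclusion of $A$. The projection onto $A$ is an $A$-linear endomorphism of $\Lambda_T$ which fixes $1$ and is not the identity. So $\varphi_T$ is not a ring epimorphism.
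\end{example}

\begin{example}
Pairs of level $3$ need not be regular. Let $A$ be given by the quiver $1\to2\to3$ with the path of length two equal to zero, as in \cite[Example 4.2]{BZ}, so that $P_3=S_3$. For each simple module, $P_3$ occurs among the first three terms of the minimal projective resolution. So $\Gen_3(P_1\oplus P_2)=\add(P_1\oplus P_2)$, and this is the right class of a pair of level $3$. The cokernel $S_1$ of $P_2\to P_1$ embeds in no module of this class.
\end{example}

We end with the equivalence, where $\F$ is defined as in the introduction.

\begin{proposition}\label{prop:equiv}
Let $(\C,\T)$ be an lw-cotorsion pair in $\mod A$, with $\T$ contravariantly finite and closed under extensions. Then
$$\C/(\C\cap\T)\simeq\F/(\T[1]),$$
where $(\T[1])$ is the ideal of maps which factor through $\T[1]$ in $D^b(\mod A)$.
\end{proposition}

\begin{proof}
For each module $M$, fix a triangle
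$$tM\xrightarrow{f_M}M\xrightarrow{\pi_M}Z_M\to tM[1]$$
with $f_M$ a minimal right $\T$-approximation. For $Y\in\T$, the map $\Hom(Y,f_M)$ is surjective, and $\Ext^1(Y,f_M)$ is injective by the dual of Lemma~\ref{lem:wak}. Hence $\Hom(\T,Z_M)=0$. So for each $a\colon X\to X'$ in $\C$ there is $b\colon Z_X\to Z_{X'}$ with $b\pi_X=\pi_{X'}a$, and $b$ is unique modulo $(\T[1])$. This defines a functor $\C\to\F/(\T[1])$.

The functor is full, because $\Hom(X,tX'[1])=0$. If $b\in(\T[1])$, then $b\pi_X=0$ since $X\in\C$. So $a$ factors through $tX'$. It then factors through $\C\cap\T$, by the first sequence of Definition~\ref{def:lw} for $tX'$. Conversely, if $a$ factors through $\T$, then $\pi_{X'}a=0$, and we may take $b=0$.

To prove density, let $M$ be a module and put $X=X_M$. The pullback $Y=X\times_MtM$ is an extension of $tM$ by $Y_M$, so it lies in $\T$. The map $Y\to X$ is a right $\T$-approximation with cone $Z_M$. It is the direct sum of $f_X$ and a map $Y'\to0$ with $Y'\in\T$. Hence $Z_M\cong Z_X\oplus Y'[1]$.
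\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Closure under cokernels implies closure under summands. So $(\C,\T)$ is a regular lw-cotorsion pair of level $2$, by Corollary~\ref{cor:cov}. By Theorems~\ref{thm:small}, \ref{thm:abelian} and \ref{thm:structure}, we have $\T=\Gen_2T$, where $T$ is $2$-tilting over $\Lambda_T$, and $\T$ is the restriction of $T^{\bot_\infty}$.

For a module $M$, take a right $\add T$-approximation $T_0\to M$ and a right $\add T$-approximation $T_1$ of its kernel. Let $Y\in\T$ be the cokernel of $T_1\to T_0$. Given $Y'\in\T$, a map $Y'\to M$ lifts to a map from an $\add T$-presentation of $Y'$ to $T_1\to T_0$. It therefore factors through $Y\to M$. Hence $\T$ is contravariantly finite.

Let $h\colon Y'\to tM$ be a map in $\T$ with $f_Mh=0$, and let $q$ be its cokernel, which is a map in $\T$. Then $f_M$ factors through $q$, so $f_M=f_Msq$ for some $s$. By minimality, $sq$ is invertible, and so $h=0$. Thus $\Hom(\T[1],Z_M)\cong\Hom(\T,\operatorname{Ker}f_M)=0$. The ideal $(\T[1])$ therefore vanishes on $\F$, and Proposition~\ref{prop:equiv} gives the equivalence.
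\end{proof}

\end{document}
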